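\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\hspace*{\fill}$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{A maximal function approach to degenerate problems in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Metafune, Negro and Spina on generation, domain and maximal regularity for
\begin{equation*}
\mathcal L =y^{\alpha_1}\Delta_{x} +y^{\alpha_2}\left(D_{yy}+\frac{c}{y}D_y-\frac{b}{y^2}\right)
\end{equation*}
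in weighted $L^p$ spaces on the half-space. Heat kernel bounds are replaced by an elementary pointwise estimate for an ordinary differential equation. The hypothesis $\alpha_2-\alpha_1<2$ of the original theorem is not needed.
\end{abstract}

\section{Introduction}
This paper concerns the $L^p$ theory of the degenerate operators
\begin{equation*}
\mathcal L =y^{\alpha_1}\Delta_{x} +y^{\alpha_2}L_y,\qquad L_y=D_{yy}+\frac{c}{y}D_y-\frac{b}{y^2},
\end{equation*}
and of $D_t-\mathcal L$, where $x\in\R^N$, $y>0$ and all the parameters are real. The underlying space is $L^p_m=L^p(\R^{N+1}_+;y^m\,dx\,dy)$, and $B=B_y=D_{yy}+\frac cyD_y$ denotes the Bessel operator.

The main theorem of Metafune, Negro and Spina \cite[Theorem 7.1]{MNS} deals with $b=0$ and Neumann boundary conditions. It assumes
\begin{equation}\label{H}
\alpha_2<2,\qquad \alpha_1^-<\frac{m+1}{p}<c+1-\alpha_2,
\end{equation}
together with $\alpha_2-\alpha_1<2$. Its conclusion is that $\mathcal L$, on an explicit weighted Sobolev space, generates a bounded analytic semigroup with maximal regularity, and that $\mathcal Lu$ controls all the second derivatives of $u$ with their natural weights. An equivalent form \cite[Theorem 8.2]{MNS} covers Dirichlet boundary conditions and $b\neq0$.

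Special cases include the Caffarelli--Silvestre extension operators, where $\alpha_1=\alpha_2=0$, see \cite{MNS-CS} and, for variable coefficients, \cite{DP}, and the Baouendi--Grushin operators \cite{MNS-Grushin}. The Dirichlet problem for $\alpha_1=\alpha_2\in(0,2)$, $b=c=0$ is treated with variable coefficients in \cite{DPT}. The theorem has been extended to operators containing mixed derivatives in \cite{MNS-Reg} and to oblique boundary conditions in \cite{Negro}.

The proof in \cite{MNS} takes the Fourier transform in $x$ and applies an operator-valued Mikhlin theorem. The required $\mathcal R$-bounds come from \cite{MNS-1d}, where they are deduced from the Bessel heat kernel bounds of \cite{MNS-CS} by domination and, for complex times, through Davies--Gaffney estimates. The operator is constructed in $L^2$ for $\alpha_1=\alpha_2$ and then extrapolated. Its domain is identified with the help of the trace and density theorems of \cite{MNS-Sob}, and the mixed derivatives need a separate argument based on a Rellich inequality, a covering and interpolation. The later proof in \cite{MNS-Reg} also rests on complex time kernel bounds.

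\medskip
Our aim is to prove the whole theorem from three general facts: the Fefferman--Stein maximal inequality, the operator-valued Mikhlin theorem and Weis' criterion for maximal regularity. No previous result on Bessel or degenerate operators is used.

We keep the Fourier transform, which for $b=0$ leads to
\begin{equation}\label{ode}
\lambda u+|\xi|^2y^{\alpha_1}u-y^{\alpha_2}Bu=f\quad\text{in }(0,\infty),\qquad \Rp\lambda>0.
\end{equation}
Let $M_d$ be the maximal operator of the measure $y^d\,dy$. The main point of the paper is that the Neumann solution of \eqref{ode} satisfies the pointwise bounds
\begin{equation}\label{key}
|\lambda|\,|u|\le CM_{c-\alpha_2}f,\qquad |\xi|^2|u|\le CM_{c+\alpha_1-\alpha_2}(y^{-\alpha_1}f),
\end{equation}
uniformly in $\lambda$ and $\xi$. The reason is that, in one dimension, the modulus of the Green function decreases on both sides of its pole, even for complex $\lambda$. Such a kernel is dominated by its total mass times the maximal operator. The total mass is an operator norm in $L^\infty$, and we bound it by looking at a maximum point of $|u|$.

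The second condition in \eqref{H} is exactly what the maximal inequality requires for the two bounds in \eqref{key}. The derivatives of $u$ inherit pointwise bounds, so that generation, domain, mixed derivatives and maximal regularity all follow from a single application of the multiplier theorem. We never reduce to $\alpha_1=\alpha_2$, and so the restriction $\alpha_2-\alpha_1<2$, which in \cite{MNS} comes from that reduction, disappears. We do not claim that \eqref{H} is optimal in the additional range.

\medskip
Several ingredients are borrowed. The multiplier scheme and the passage from Neumann to Dirichlet conditions are those of \cite{MNS}. Dividing \eqref{ode} by $y^{\alpha_2}$, so that either $\lambda$ or $|\xi|^2$ can serve as the spectral parameter, is an idea of \cite{MNS-1d}. The domination of monotone kernels by maximal functions is classical \cite[Chapter III]{Stein}, as is the use of maximal functions to prove $\mathcal R$-boundedness \cite{KW}. Localizing near a maximum point to estimate a resolvent in $L^\infty$ is in the spirit of the Masuda--Stewart method \cite{Stewart}, and Lemma \ref{interp} is a weighted variant of known pointwise interpolation inequalities, see \cite{MS}.

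\medskip
Section 2 states the three facts quoted above, and Section 3 introduces the function spaces. In Section 4 we prove \eqref{key} and solve \eqref{ode}. The Neumann theorem is proved in Section 5 (Theorem \ref{main}) and the Dirichlet theorem in Section 6 (Theorem \ref{dirichlet}).

\bigskip
\noindent\textbf{Notation.} Throughout, $1<p<\infty$, $N\ge1$, $\R_+=(0,\infty)$, $\R^{N+1}_+=\R^N\times\R_+$, $\C^+=\{\Rp\lambda>0\}$ and $\alpha^-=\max\{-\alpha,0\}$. Functions are complex valued. We put $X=L^p(\R_+;y^m\,dy)$, so that $L^p_m=L^p(\R^N;X)$. The Fourier transform $\mathcal Fu=\hat u$ and convolutions act on $x$ only, and primes denote derivatives in $y$. Constants $C$ are independent of $\lambda$, $\mu$, $\xi$ and of the functions involved.

\section{Tools from harmonic analysis}
A family $\mathcal T$ of bounded operators on a space $L^p(\Sigma)$, with $\Sigma$ $\sigma$-finite, is $\mathcal R$-bounded if
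\begin{equation}\label{square}
\Big\|\Big(\sum_k|T_kf_k|^2\Big)^{\frac12}\Big\|_{L^p(\Sigma)}\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{\frac12}\Big\|_{L^p(\Sigma)}
\end{equation}
for all finite sequences $T_k\in\mathcal T$, $f_k\in L^p(\Sigma)$. This property is preserved by sums, by products and by multiplication with uniformly bounded functions.

The first result is \cite[Theorem 4.2]{Weis}, see also \cite[Theorem 1.11]{KW}.

\begin{teo}\label{weis}
Let $A$ be densely defined in $L^p(\Sigma)$, with $\C^+\subset\rho(A)$, and let $\{\lambda(\lambda-A)^{-1}:\lambda\in\C^+\}$ be $\mathcal R$-bounded. Then $A$ generates a bounded analytic semigroup with maximal regularity. That is, for $1<q<\infty$ the function $u(t)=\int_0^te^{(t-s)A}f(s)\,ds$ satisfies $\|D_tu\|+\|Au\|\le C\|f\|$ in the norm of $L^q(\R_+;L^p(\Sigma))$.
\end{teo}

The second is the Mikhlin theorem for families of symbols, see \cite{GW} or \cite[Theorem 4.3.9]{PS}. It holds in every UMD space with property $(\alpha)$, in particular in $X$.

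\begin{teo}\label{mikhlin}
Let $K_\lambda\in C^\infty(\R^N\setminus\{0\};\mathcal B(X))$, $\lambda\in\Lambda$, and suppose that
$$\left\{|\xi|^{|\gamma|}D^\gamma_\xi K_\lambda(\xi):\ \xi\ne0,\ \gamma\in\{0,1\}^N,\ \lambda\in\Lambda\right\}$$
is $\mathcal R$-bounded in $X$. Then the operators $\mathcal F^{-1}K_\lambda\mathcal F$, $\lambda\in\Lambda$, extend to an $\mathcal R$-bounded family in $L^p(\R^N;X)$.
\end{teo}

The third is the Fefferman--Stein inequality with a Muckenhoupt weight \cite{AJ}, which we need only for powers.

\begin{teo}\label{FS}
If $-1<a<p-1$, then \eqref{square} holds in $L^p(\R;|r|^a\,dr)$ when every $T_k$ is the Hardy--Littlewood maximal operator.
\end{teo}

For $d>-1$ let
$$M_df(y)=\sup_{I\ni y}\ \frac{\int_I|f(z)|z^d\,dz}{\int_Iz^d\,dz},$$
where $I$ runs over the bounded subintervals of $\R_+$.

\begin{cor}\label{maximal}
Assume \eqref{H}. Then $c-\alpha_2>-1$, $c+\alpha_1-\alpha_2>-1$, and each of the operators
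$$Mf=M_{c-\alpha_2}f,\qquad \widetilde Mf=y^{\alpha_1}M_{c+\alpha_1-\alpha_2}(y^{-\alpha_1}f)$$
satisfies \eqref{square} in $X$.
\end{cor}
{\sc Proof.} Let $\sigma\in\{0,\alpha_1\}$ and $d=c+\sigma-\alpha_2$. By \eqref{H}, $0<\frac{m+1}p+\sigma<d+1$. We need \eqref{square} for $M_d$ in $L^p(\R_+;y^{m+\sigma p}\,dy)$. The substitution $r=y^{d+1}$ turns $M_d$ into the Hardy--Littlewood operator of $\R_+$, and the measure into a multiple of $r^a\,dr$ with $a+1=\frac{m+1+\sigma p}{d+1}\in(0,p)$. Theorem \ref{FS} applies. \qed

\section{The weighted Sobolev spaces}
In this section we assume \eqref{H}. Following \cite{MNS}, we let $W=W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m)$ be the space of all $u\in W^{2,p}_{loc}(\R^{N+1}_+)$ such that
$$u,\quad y^{\frac{\alpha_1}2}D_{x_i}u,\quad y^{\alpha_1}D_{x_ix_j}u,\quad y^{\frac{\alpha_2}2}D_yu,\quad y^{\alpha_2-1}D_yu,\quad y^{\alpha_2}D_{yy}u$$
belong to $L^p_m$. The requirement on $y^{\alpha_2-1}D_yu$ is the Neumann condition. On the half-line we use
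$$Y=\left\{u\in W^{2,p}_{loc}(\R_+):\ u,\ y^{\alpha_1}u,\ y^{\alpha_2-1}u',\ y^{\alpha_2}u''\in X\right\}.$$
Each space is normed by the sum of the norms of the listed functions. Both are complete (for $W$, by the interior $L^p$ estimates for the Laplacian).

\begin{lem}\label{interp}
Let $\lambda\in\C^+$, $\mu>0$ and $w=|\lambda|+\mu y^{\alpha_1}$. For $u\in Y$ we have, pointwise,
$$(wy^{\alpha_2})^{\frac12}|u'|\le y^{\alpha_2-1}|u'|+CM(wu)+CM(y^{\alpha_2}u'').$$
In particular $y^{\frac{\alpha_2}2}D_y$ and $y^{\frac{\alpha_1+\alpha_2}2}D_y$ are bounded from $Y$ to $X$.
\end{lem}
{\sc Proof.} Fix $y$ and let $r=(y^{\alpha_2}/w(y))^{1/2}$, so that the left hand side is $r^{-1}y^{\alpha_2}|u'(y)|$. If $r\ge y$ there is nothing to prove. If $r<y$, let $I=[y,y+r]$. For $z\in[y,y+\frac r2]$,
$$\Big|u'(y)-\frac{u(z+r/2)-u(z)}{r/2}\Big|\le\int_I|u''|.$$
Averaging in $z$ gives $|u'(y)|\le4r^{-2}\int_I|u|+\int_I|u''|$, that is,
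$$r^{-1}y^{\alpha_2}|u'(y)|\le\frac{4w(y)}r\int_I|u|+\frac{y^{\alpha_2}}r\int_I|u''|.$$
On $I\subset[y,2y]$ the functions $w(z)$, $z^{\alpha_2}$, $z^{c-\alpha_2}$ are comparable to their values at $y$, uniformly in $\lambda,\mu$. The inequality follows, and Corollary \ref{maximal} gives the last assertion. \qed

For a Banach space $Z$, let $\mathcal S_0(Z)$ be the space of Schwartz functions $v:\R^N\to Z$ with $\hat v\in C_c^\infty(\R^N\setminus\{0\};Z)$.

\begin{lem}\label{density}
$W^{2,p}(\R^N;Y)$ embeds continuously into $W$. Moreover $\mathcal S_0(Y)$ is dense in $W$ and $\mathcal S_0(X)$ is dense in $L^p_m$.
\end{lem}
{\sc Proof.} The embedding follows from Lemma \ref{interp} and $y^{\alpha_1/2}\le1+y^{\alpha_1}$.

Take $\chi\in C_c^\infty(\R^N)$ equal to $1$ near $0$ and define $\varphi_n$ by $\hat\varphi_n(\xi)=\chi(\xi/n)-\chi(n\xi)$. Then $\varphi_n*v\to v$ in $L^p(\R^N;Z)$ for every $v$ in this space. Indeed, the first term gives an approximate identity, and the second gives kernels which are bounded in $L^1$ and tend to $0$ in $L^p$. Applying this to $v\in C_c^\infty(\R^N;Z)$ and to its derivatives, we see that $\mathcal S_0(Z)$ is dense in $L^p(\R^N;Z)$ and in $W^{2,p}(\R^N;Z)$.

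It remains to approximate $u\in W$ by elements of $W^{2,p}(\R^N;Y)$. Let $u_n=\varphi_n*u$. Convolution in $x$ commutes with derivatives and with powers of $y$. Hence $u_n\to u$ in $W$, and $u_n$, $y^{\alpha_2-1}D_yu_n$, $y^{\alpha_2}D_{yy}u_n$ belong to $L^p_m$ with all their $x$-derivatives. The same is true of $y^{\alpha_1}u_n$: since $\hat\varphi_n$ vanishes near $0$, we have $\varphi_n=\Delta\psi_n$ for a Schwartz function $\psi_n$, and $y^{\alpha_1}u_n=\psi_n*(y^{\alpha_1}\Delta_xu)$. Thus $u_n\in W^{2,p}(\R^N;Y)$. \qed

\section{One dimensional operators}
\subsection{The operator $B-V$}
Let $c\in\R$ and let $V:\R_+\to\C\setminus\{0\}$ be a continuous function such that
\begin{equation}\label{V}
\Rp V\ge0,\qquad \Ip V\ \text{does not change sign},\qquad \int_0^1|V|y^c\,dy<\infty.
\end{equation}
Let $H$ be the space of all $u\in H^1_{loc}(\R_+)$ with $\|u\|_H^2=\int_0^\infty(|u'|^2+|V||u|^2)y^c\,dy<\infty$. This norm controls the $H^1$ norm on compact intervals, so $H$ is a Hilbert space on which point evaluations are continuous. Consider the symmetric bilinear form
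$$\mathfrak a(u,\phi)=\int_0^\infty(u'\phi'+Vu\phi)\,y^c\,dy,\qquad u,\phi\in H.$$
For one of the two numbers $\zeta=1\pm i$ we have $\Rp(\zeta V)=\Rp V+|\Ip V|\ge|V|$, and hence $\Rp(\zeta\mathfrak a(u,\bar u))\ge\|u\|_H^2$. By the Lax--Milgram lemma, for $g\in C_c(\R_+)$ and $y>0$ there are unique $u_g,G_y\in H$ with
\begin{equation}\label{weak}
\mathfrak a(u_g,\phi)=\int_0^\infty g\phi\,z^c\,dz,\qquad \mathfrak a(G_y,\phi)=\phi(y)\qquad\text{for all }\phi\in H.
\end{equation}
Since $Bu=y^{-c}(y^cu')'$, the function $u_g$ is of class $C^2$ and solves $Vu_g-Bu_g=g$, while $G_y$ is continuous and of class $C^2$ away from $y$. By the symmetry of $\mathfrak a$,
\begin{equation}\label{green}
u_g(y)=\mathfrak a(G_y,u_g)=\int_0^\infty G_y(z)g(z)\,z^c\,dz.
\end{equation}
Given $t>0$, let $\chi_\eps$ be equal to $1$ on $(0,t]$, to $0$ on $[t+\eps,\infty)$, and affine in between. By \eqref{V}, $\chi_\eps\in H$. Taking $\phi=\chi_\eps$ and letting $\eps\to0$ we obtain the Neumann condition in the form
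\begin{equation}\label{flux}
t^cu_g'(t)=\int_0^t(Bu_g)\,z^c\,dz.
\end{equation}

\begin{lem}\label{monotone}
$|G_y|$ is nondecreasing on $(0,y]$ and nonincreasing on $[y,\infty)$. If $g$ is supported in $[a_1,a_2]\subset\R_+$, then $|u_g|$ is nondecreasing on $(0,a_1]$ and nonincreasing on $[a_2,\infty)$. In particular $|u_g|$ attains its maximum.
\end{lem}
{\sc Proof.} Let $v=u_g$, or let $v=G_y$ and $a_1=a_2=y$. In \eqref{weak} take $\phi=\chi_\eps\bar v$ if $t<a_1$, and $\phi=(1-\chi_\eps)\bar v$ if $t>a_2$. As $\eps\to0$ we get, respectively,
$$t^cv'(t)\bar v(t)=\int_0^t(|v'|^2+V|v|^2)z^c\,dz,\qquad t^cv'(t)\bar v(t)=-\int_t^\infty(|v'|^2+V|v|^2)z^c\,dz.$$
Now take real parts and use $(|v|^2)'=2\Rp(v'\bar v)$. \qed

Next we assume that, for some $\kappa>0$ and $\beta\in\R$, one of the following holds:
\begin{equation}\label{ab}
{\rm(a)}\quad \Rp V\ge\kappa y^\beta;\qquad\qquad{\rm(b)}\quad |V|\ge\kappa y^\beta\ \text{ and }\ \beta>-2.
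\end{equation}
In both cases $c+\beta>-1$, by \eqref{V}. In the next two statements $C$ depends only on $c$ and $\beta$.

\begin{lem}\label{sup}
Assume \eqref{V} and \eqref{ab}. Then $\kappa\|u_g\|_\infty\le C\|y^{-\beta}g\|_\infty$ for every $g\in C_c(\R_+)$.
\end{lem}
{\sc Proof.} Write $u=u_g$, $h=|u|^2$ and $\delta=\|y^{-\beta}g\|_\infty$. By Lemma \ref{monotone} and homogeneity we may suppose that $\max h=h(y_0)=1$ for some $y_0>0$. We must show that $\kappa\le C\delta$. The equation gives
\begin{equation}\label{Bh}
Bh=2|u'|^2+2(\Rp V)h-2\Rp(g\bar u)\ge2(\Rp V)h-2\delta y^\beta.
\end{equation}
Since $h'(y_0)=0$ and $h''(y_0)\le0$, in case (a) we get $\kappa\le\delta$ at once.

In case (b), $hy^{c+\beta}$ is integrable at infinity while $y^{c+\beta}$ is not. So there is a first point $y_1>y_0$ with $h(y_1)=\frac12$. Let $\ell=y_1-y_0$. By \eqref{Bh}, $(y^ch')'\ge-2\delta y^{c+\beta}$, and two integrations from $y_0$ yield
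\begin{equation}\label{length}
\frac12\le2\delta\int_{y_0}^{y_1}t^{-c}\int_{y_0}^tz^{c+\beta}\,dz\,dt\le C\delta\,\ell^2y_1^\beta.
\end{equation}
The last inequality is clear if $y_0\ge y_1/2$, as then $t$ and $z$ are comparable to $y_1$. Otherwise $y_1\le2\ell$, and replacing $y_0$ by $0$ bounds the double integral by $\frac{y_1^{\beta+2}}{(c+\beta+1)(\beta+2)}$.

Let $J=[y_1-\frac\ell2,y_1]$ and $\eta(y)={\rm dist}(y,\R\setminus J)$. On $J$ we have $\frac12\le h\le1$ and $|\eta'|\le1$. Take $\phi=\eta^2\bar u$ in \eqref{weak}, multiply by $\zeta$ and take real parts:
$$\int_J\eta^2\left(|u'|^2+|V|h\right)y^c\,dy\le\sqrt2\int_J\left(2\eta|u'|+\delta\eta^2y^\beta\right)y^c\,dy.$$
Since $2\sqrt2\,\eta|u'|\le\eta^2|u'|^2+2$, it follows that
$$\Big(\frac\kappa2-\sqrt2\,\delta\Big)\int_J\eta^2y^{c+\beta}\,dy\le2\int_Jy^c\,dy.$$
Now $J\subset[y_1/2,y_1]$ and $\int_J\eta^2=\ell^3/96$. Therefore $\kappa\le2\sqrt2\,\delta+C\ell^{-2}y_1^{-\beta}$, and \eqref{length} gives $\kappa\le C\delta$. \qed

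\begin{prop}\label{pointwise}
Assume \eqref{V} and \eqref{ab}. Then for every $g\in C_c(\R_+)$ and $y>0$
$$\kappa|u_g(y)|\le C\,M_{c+\beta}(z^{-\beta}g)(y).$$
\end{prop}
{\sc Proof.} Apply \eqref{green} and Lemma \ref{sup} to all data $z^\beta\varphi$ with $\varphi\in C_c(\R_+)$, $|\varphi|\le1$. This gives $\kappa\int_0^\infty|G_y|z^{c+\beta}\,dz\le C$. By Lemma \ref{monotone}, each nonempty set $I_s=\{|G_y|>s\}$, $s>0$, is an interval containing $y$. It is bounded, because it has finite measure for $z^{c+\beta}\,dz$. Hence, with $A=M_{c+\beta}(z^{-\beta}g)(y)$,
$$|u_g(y)|\le\int_0^\infty\!\!\int_{I_s}|g|z^c\,dz\,ds\le A\int_0^\infty\!\!\int_{I_s}z^{c+\beta}\,dz\,ds=A\int_0^\infty|G_y|z^{c+\beta}\,dz\le\frac{CA}\kappa.$$
\qed

\subsection{The operator $y^{\alpha_2}B-\mu y^{\alpha_1}$ in $L^p(\R_+;y^m\,dy)$}

\begin{teo}\label{1d}
Assume \eqref{H}. For $\lambda\in\C^+$ and $\mu>0$ the operator
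$$P(\lambda,\mu)=\lambda+\mu y^{\alpha_1}-y^{\alpha_2}B$$
is an isomorphism from $Y$ onto $X$. If $R=R(\lambda,\mu)$ is its inverse and $w=|\lambda|+\mu y^{\alpha_1}$, then the families
\begin{equation}\label{families}
wR,\qquad y^{\alpha_2-1}D_yR,\qquad y^{\alpha_2}D_{yy}R,\qquad (wy^{\alpha_2})^{\frac12}D_yR,
\end{equation}
indexed by $(\lambda,\mu)\in\C^+\times\R_+$, are $\mathcal R$-bounded in $X$.
\end{teo}
{\sc Proof.} Clearly $P=P(\lambda,\mu)$ is bounded from $Y$ to $X$. We have $P=y^{\alpha_2}(V-B)$, where
$$V=\lambda y^{-\alpha_2}+\mu y^{\alpha_1-\alpha_2}.$$
This potential satisfies \eqref{V}, by the first assertion of Corollary \ref{maximal}. It satisfies (a) with $(\kappa,\beta)=(\mu,\alpha_1-\alpha_2)$ and (b) with $(\kappa,\beta)=(|\lambda|,-\alpha_2)$.

\emph{Existence and estimates.} Let $f\in C_c(\R_+)$, $g=y^{-\alpha_2}f$ and $u=u_g$, so that $Pu=f$. Proposition \ref{pointwise}, applied with these two pairs, gives \eqref{key} with $\mu$ in place of $|\xi|^2$. Thus
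$$w|u|\le C\big(Mf+\widetilde Mf\big).$$
Put $F=y^{\alpha_2}Bu$. The equation, formula \eqref{flux} and the definition of $B$ give in turn
$$|F|\le w|u|+|f|,\qquad y^{\alpha_2-1}|u'|\le\frac{MF}{c+1-\alpha_2},\qquad y^{\alpha_2}|u''|\le|F|+|c|\,y^{\alpha_2-1}|u'|.$$
By Corollary \ref{maximal}, $f\mapsto u$ extends to a bounded right inverse $R:X\to Y$ of $P$. The constants in these pointwise bounds and in Lemma \ref{interp} do not depend on $(\lambda,\mu)$. So Corollary \ref{maximal} also gives \eqref{square} for the four families, one after the other, for $f_k\in C_c(\R_+)$ and then by density for $f_k\in X$.

\emph{Uniqueness.} Let $u\in Y$ and $Pu=0$, so that $u\in C^2(\R_+)$. The function $\rho=(1+|u|^2)^{1/2}$ satisfies $|\rho'|\le|u'|$ and
$$\rho B\rho=|u'|^2-(\rho')^2+(\Rp V)|u|^2\ge0.$$
Hence $y^c\rho'$ is nondecreasing. Since $\frac{m+1}p<c+1-\alpha_2$, H\"older's inequality gives
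$$\int_0^1y^c|\rho'|\,\frac{dy}y\le C\|y^{\alpha_2-1}u'\|_X<\infty,$$
so $y^c\rho'$ tends to $0$ along a sequence $y_n\to0$. Therefore $\rho'\ge0$ and $|u|$ is nondecreasing. As $u\in X$ and $m>-1$, this forces $u=0$. \qed

\begin{os}
{\rm For $\alpha_1=0$, Theorems \ref{1d} and \ref{weis} give generation and maximal regularity for $y^{\alpha_2}B$ with domain $Y$. This is the case $N=0$ of the next section.}
\end{os}

\section{Domain and maximal regularity for $y^{\alpha_1}\Delta_x+y^{\alpha_2}B_y$}
In this section $\mathcal L=y^{\alpha_1}\Delta_x+y^{\alpha_2}B_y$ and \eqref{H} holds. For $\lambda\in\C^+$ and $\xi\ne0$ put $R_\lambda(\xi)=R(\lambda,|\xi|^2)$. Being the inverse of a polynomial in $\xi$, $R_\lambda$ belongs to $C^\infty(\R^N\setminus\{0\};\mathcal B(X,Y))$. The Fourier transform turns $\lambda-\mathcal L$ into multiplication by $P(\lambda,|\xi|^2)$. Consequently
\begin{equation}\label{bijection}
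\lambda-\mathcal L:\mathcal S_0(Y)\to\mathcal S_0(X)\quad\text{is bijective, with inverse }S_\lambda=\mathcal F^{-1}R_\lambda\mathcal F.
\end{equation}

\begin{lem}\label{multipliers}
Let $Q_\lambda$ be any one of
\begin{gather*}
\lambda,\qquad |\lambda|^{\frac12}y^{\frac{\alpha_1}2}D_{x_i},\qquad y^{\alpha_1}D_{x_ix_j},\\
y^{\alpha_2-1}D_y,\qquad y^{\alpha_2}D_{yy},\\
|\lambda|^{\frac12}y^{\frac{\alpha_2}2}D_y,\qquad y^{\frac{\alpha_1+\alpha_2}2}D_yD_{x_i}.
\end{gather*}
Then the operators $Q_\lambda S_\lambda$, $\lambda\in\C^+$, extend to an $\mathcal R$-bounded family in $L^p_m$.
\end{lem}
{\sc Proof.} Write $Q_\lambda=T_\lambda D_x^\nu$, where $\nu$ is a multi-index and $T_\lambda\in\mathcal B(Y,X)$ acts on $y$. The symbol of $Q_\lambda S_\lambda$ is $K_\lambda(\xi)=(i\xi)^\nu T_\lambda R_\lambda(\xi)$. Both $|\lambda|$ and $|\xi|^2y^{\alpha_1}$ are at most $w=|\lambda|+|\xi|^2y^{\alpha_1}$. Hence $|\xi|^{|\nu|}T_\lambda R_\lambda(\xi)$ is one of the operators \eqref{families} multiplied by a function of modulus at most $1$, and so is $|\xi|^2y^{\alpha_1}R_\lambda(\xi)$. These two families are therefore $\mathcal R$-bounded in $(\lambda,\xi)$.

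From $D_\mu R=-Ry^{\alpha_1}R$ we get, for $\gamma\in\{0,1\}^N$ and $k=|\gamma|$,
$$D^\gamma_\xi R_\lambda=(-2)^kk!\,\xi^\gamma R_\lambda(y^{\alpha_1}R_\lambda)^k.$$
By the Leibniz rule, $|\xi|^kD^\gamma_\xi K_\lambda$ is then a sum of terms
$$\omega_j(\xi)\,\big(|\xi|^{|\nu|}T_\lambda R_\lambda\big)\big(|\xi|^2y^{\alpha_1}R_\lambda\big)^j,\qquad 0\le j\le k,$$
where the scalar functions $\omega_j$ are continuous, homogeneous of degree $0$ and independent of $\lambda$. Theorem \ref{mikhlin} applies. \qed

The following theorem contains \cite[Theorem 7.1]{MNS}.

\begin{teo}\label{main}
Let $\alpha_1\in\R$, $\alpha_2<2$ and
$$\alpha_1^-<\frac{m+1}p<c+1-\alpha_2.$$
Then $\mathcal L=y^{\alpha_1}\Delta_x+y^{\alpha_2}B_y$, defined on $W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m)$, is the generator of a bounded analytic semigroup in $L^p_m$ with maximal regularity. Every $u$ in its domain satisfies
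\begin{multline}\label{elliptic}
\|y^{\alpha_1}D_{x_ix_j}u\|_{L^p_m}+\|y^{\frac{\alpha_1+\alpha_2}2}D_y\nabla_xu\|_{L^p_m}\\
+\|y^{\alpha_2}D_{yy}u\|_{L^p_m}+\|y^{\alpha_2-1}D_yu\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}.
\end{multline}
\end{teo}
{\sc Proof.} By \eqref{bijection} and Lemma \ref{multipliers}, for each $Q_\lambda$ in the list,
\begin{equation}\label{apriori}
\|Q_\lambda u\|_{L^p_m}\le C\|(\lambda-\mathcal L)u\|_{L^p_m},\qquad u\in\mathcal S_0(Y),\ \lambda\in\C^+.
\end{equation}
For fixed $\lambda$ the left hand sides together control $\|u\|_W$. Since $\mathcal S_0(Y)$ is dense in $W$, the bounded operator $\lambda-\mathcal L:W\to L^p_m$ is injective and has closed range. The range contains the dense set $\mathcal S_0(X)$, so $\lambda\in\rho(\mathcal L)$ and $(\lambda-\mathcal L)^{-1}$ extends $S_\lambda$.

By Lemma \ref{multipliers} with $Q_\lambda=\lambda$, the family $\{\lambda(\lambda-\mathcal L)^{-1}:\lambda\in\C^+\}$ is $\mathcal R$-bounded. As $W\supset C_c^\infty(\R^{N+1}_+)$ is dense in $L^p_m$, Theorem \ref{weis} gives generation and maximal regularity.

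Letting $\lambda\to0$ in \eqref{apriori} proves \eqref{elliptic} on $\mathcal S_0(Y)$, and hence on $W$ by density. For the mixed derivatives, note that if $u_n\in\mathcal S_0(Y)$ and $u_n\to u$ in $W$, then $y^{\frac{\alpha_1+\alpha_2}2}D_y\nabla_xu_n$ is a Cauchy sequence in $L^p_m$ by \eqref{elliptic}, and converges to $y^{\frac{\alpha_1+\alpha_2}2}D_y\nabla_xu$ as a distribution. \qed

The core used in \cite{MNS} played no role above, but it is easily recovered. Let $\mathcal D$ be the set of functions in $C_c^\infty([0,\infty))$ which are constant near $0$.

\begin{cor}\label{core}
Under the assumptions of Theorem \ref{main}, $C_c^\infty(\R^N)\otimes\mathcal D$ is a core for $\mathcal L$.
\end{cor}
{\sc Proof.} We have $\mathcal D\subset Y$ because $\frac{m+1}p>\alpha_1^-$. Since $C_c^\infty(\R^N)\otimes Y$ is dense in $W^{2,p}(\R^N;Y)$, by Lemma \ref{density} it suffices to show that $\mathcal D$ is dense in $Y$. By Theorem \ref{1d} we need only approximate $u=R(1,1)f$ with $f\in C_c^\infty(\R_+)$. Such a function is smooth, and it is bounded by Lemma \ref{monotone}. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
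$$v_n=\chi(ny)\big(u-u(1/n)\big),\qquad u_n=\chi(y/n)u-v_n\in\mathcal D.$$
Then $\chi(y/n)u\to u$ in $Y$ by dominated convergence, as $y^{\alpha_2-2}\le1$ for $y\ge1$. The functions $v_n$ are uniformly bounded and vanish for $y\ge2/n$, so $(1+y^{\alpha_1})v_n\to0$ in $X$. Finally, the Poincar\'e inequality for $u-u(1/n)$ on $[\frac1n,\frac2n]$ gives
$$\|y^{\alpha_2-1}v_n'\|_X+\|y^{\alpha_2}v_n''\|_X\le C\big\|\big(y^{\alpha_2-1}|u'|+y^{\alpha_2}|u''|\big)\mathbf 1_{(0,2/n)}\big\|_X\to0.$$
Thus $u_n\to u$ in $Y$. \qed

\section{The operator $y^{\alpha_1}\Delta_x+y^{\alpha_2}L_y$ with Dirichlet boundary conditions}
We now allow $b\ne0$, using the same conjugation as \cite[Section 8]{MNS}. Assume that $D=b+\left(\frac{c-1}2\right)^2\ge0$, and let
$$s_1=\frac{c-1}2-\sqrt D,\qquad s_2=\frac{c-1}2+\sqrt D$$
be the roots of $s^2-(c-1)s-b=0$. The following theorem contains \cite[Theorem 8.2]{MNS}.

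\begin{teo}\label{dirichlet}
Let $\alpha_1\in\R$, $\alpha_2<2$ and
$$s_1+\alpha_1^-<\frac{m+1}p<s_2+2-\alpha_2.$$
Then $\mathcal L=y^{\alpha_1}\Delta_x+y^{\alpha_2}L_y$, defined on $y^{-s_1}W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m-s_1p)$, is the generator of a bounded analytic semigroup in $L^p_m$ with maximal regularity. Every $u$ in its domain satisfies
$$\|y^{\alpha_1}D_{x_ix_j}u\|_{L^p_m}+\|y^{\alpha_2}L_yu\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}.$$
\end{teo}
{\sc Proof.} Put $\tilde m=m-s_1p$ and $\tilde c=c-2s_1$. The map $v\mapsto y^{-s_1}v$ is an isometry from $L^p_{\tilde m}$ onto $L^p_m$. It commutes with $x$-derivatives and with powers of $y$, and
$$L_y(y^{-s_1}v)=y^{-s_1}\Big(D_{yy}v+\frac{\tilde c}yD_yv\Big).$$
Since $s_1+s_2=c-1$, the hypothesis reads $\alpha_1^-<\frac{\tilde m+1}p<\tilde c+1-\alpha_2$. All the assertions follow from Theorem \ref{main}, applied with $\tilde c$, $\tilde m$ in place of $c$, $m$. \qed

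\end{document}
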